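\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[normalem]{ulem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Z}{\mathsf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Collapse and universality for transport representations\\ of maps between probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transformer acts on a probability measure $\mu$ by pushing it forward with a continuous map which depends on $\mu$. It cannot split atoms, and one may expect this to be the only obstruction to universal approximation. We show that there is a second one, of topological nature. For $k<d$, every continuous non-splitting map from $\cP([0,1]^d)$ to $\cP(\R^k)$ sends to a Dirac mass some measure satisfying $\mu(B(z,r))\le C_d\,r^{d-k}$. As a consequence, transformers are universal on the class of $s$-Frostman measures if and only if $s>d-1$. The obstruction is infinite-dimensional: on a finite-dimensional compact set of inputs, transformers approximate every continuous non-splitting map, with no Lipschitz assumption, and every continuous map if the inputs are atomless. We also show that the best of $N$ transformers has a worst-case error of exact order $1/N$ on atomless inputs, and we characterize the convex sets of measures on which continuous families of couplings are uniform limits of deterministic ones.
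\end{abstract}

\section{Introduction}

Let $\X=[0,1]^d$, let $\Y\subset\R^k$ be compact and convex, and let $\cK$ be a compact subset of the space $\cP(\X)$ of probability measures. An \emph{in-context map} is a continuous function $g:\X\times\cK\to\Y$. It induces the transformation
\begin{equation}\label{eq:Fg}
F_g(\mu)=g(\cdot,\mu)_\sharp\mu,\qquad \mu\in\cK .
\end{equation}
This article is about the transformations which are uniformly close to one of this form, in the Wasserstein distance $W_1$.

\begin{definition}
A map $F:\cK\to\cP(\Y)$ is \emph{approximable} if $\inf_g\sup_{\mu\in\cK}W_1(F_g(\mu),F(\mu))=0$. The set $\cK$ is \emph{universal} if, for every $\Y$, every continuous $F:\cK\to\cP(\Y)$ is approximable.
\end{definition}

A push-forward moves each atom in one piece, so a universal set is \emph{atomless}: none of its elements has an atom. Conversely, a single atomless measure can be pushed as close as we like to any target by a continuous map. The question is whether these maps can be chosen continuously in $\mu$. We prove that in general they cannot, and we describe when they can.

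\subsection{Motivations}

\paragraph{Expressivity of transformers}
A transformer without positional encoding is an in-context map, $\mu$ being the distribution of the tokens. Furuya, de Hoop and Peyr\'e \cite{FHP} proved that deep transformers are uniformly dense among continuous maps $\X\times\cP(\X)\to\R^k$. Hence ``approximable'' means exactly ``uniform limit of transformers''. Finitely many input measures are treated in \cite{GRR}, and the maps which are exactly of the form \eqref{eq:Fg} are characterized in \cite{FHL} by a differentiability property.

Two general approximation theorems are known. The first is due to Lavenant and Savar\'e \cite{LS}, whose work is our starting point. Call a map $F$ defined on $\cP(\X)$ \emph{non-splitting} if $F(\mu)$ is a push-forward of $\mu$ whenever $\mu$ is an empirical measure. They prove that Lipschitz non-splitting maps are approximable \cite[Theorem 1.5]{LS}. Their proof goes through a continuous transport representative, which need not exist when $F$ is merely continuous \cite[Example 5.7]{LS}.

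The second is due to Furuya, Nelsen and Cole \cite{FNC}. They prove that $\cK$ is universal under a \emph{uniform level set condition}: there is a continuous $u:\X\times\cK\to\R$ such that $u(\cdot,\mu)_\sharp\mu$ is atomless for every $\mu\in\cK$. They verify it for all atomless $\cK$ when $d=1$, for sets dominated by a fixed atomless measure, and for certain families of measures on curves. In both works, all the obstructions to approximation come from atoms.

\paragraph{Density of transport maps, with a parameter}
If $\mu$ is atomless, the couplings induced by continuous maps are dense among all couplings with first marginal $\mu$, see \cite{BL}. This is the reason why the Monge and Kantorovich problems have the same value. Nearly optimal maps which depend continuously on a parameter, in the sense of almost everywhere convergence, are constructed in \cite{Pop}. Here we ask for joint continuity, and the source measure varies in the narrow topology.

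\subsection{A snapshot of the results}

For $0<s\le d$ consider the Frostman class
\[
\cF(s,C)=\{\mu\in\cP(\X):\ \mu(B(z,r))\le Cr^s\text{ for every open ball }B(z,r)\}.
\]
It is compact, convex and atomless. We set $C_d=(2d)^{2d}$. Our main result states that a transformation which does not split atoms must concentrate some diffuse measure at a single point.

\begin{theorem}\label{thm:collapse}
Let $1\le k<d$ and let $F:\cP(\X)\to\cP(\R^k)$ be narrowly continuous and non-splitting. Then there is $\mu\in\cF(d-k,C_d)$ such that $F(\mu)$ is a Dirac mass.
\end{theorem}

The constant does not depend on $F$; for a transformer, it is independent of depth, width and weights. The exponent $d-k$ is optimal (Example~\ref{ex:sharp}). The proof adapts the convex bisection method from Gromov's waist inequality \cite{Gro,Kla}, which concerns the case $F(\mu)=f_\sharp\mu$ with $f$ independent of $\mu$. We deduce a sharp threshold for universality.

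\begin{theorem}\label{thm:threshold}
Let $d\ge2$, $0<s\le d$ and $C\ge C_d$. Then $\cF(s,C)$ is universal if and only if $s>d-1$. If $s\le d-1$, every continuous non-splitting $G:\cP(\X)\to\cP([0,1])$ satisfies
\begin{equation}\label{eq:half}
\sup_{\mu\in\cF(s,C)}W_1\big(G(\mu),\tfrac12(\delta_0+\delta_1)\big)\ge\tfrac12 .
\end{equation}
\end{theorem}

The value $1/2$ is the error of the map which sends all the mass to $0$. Below the threshold, then, no transformer improves in the worst case on a constant output for the task of cutting the input into two halves. In particular, for $d\geq2$, atomlessness implies neither universality nor the condition of \cite{FNC}.

The failure is caused by the topology of $\cK$. Recall that a compact metric space has \emph{property C} if, for every sequence $(\mathcal U_n)_{n\ge1}$ of open covers, there are families $\cV_n$ of pairwise disjoint open sets, each contained in an element of $\mathcal U_n$, such that $\bigcup_n\cV_n$ is a cover. Finite-dimensional spaces and their countable unions have property C. At the other end, a space is \emph{strongly infinite-dimensional} if it contains pairs $(A_i,B_i)_{i\ge1}$ of disjoint closed sets such that $\bigcap_iL_i\neq\emptyset$ whenever each $L_i$ is a closed set separating $A_i$ from $B_i$. The Hilbert cube is the basic example. We refer to \cite{Eng} for these notions.

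\begin{theorem}\label{thm:dimension}
Let $\cK\subset\cP(\X)$ be compact with property C.
\begin{enumerate}
\item $\cK$ is universal if and only if it is atomless.
\item Every continuous non-splitting $F:\cP(\X)\to\cP(\Y)$ is approximable on $\cK$.
\end{enumerate}
On the other hand, if $d\ge2$, every strongly infinite-dimensional compact metric space is homeomorphic to an atomless subset of $\cP(\X)$ which is not universal.
\end{theorem}

With no assumption on the dimension, accuracy can be recovered by choosing among several transformers. We determine how many are needed. Let $D$ be the diameter of $\Y$.

\begin{theorem}\label{thm:experts}
Let $F:\cK\to\cP(\Y)$ be continuous. Assume either that $\cK$ is atomless, or that $\cK=\cP(\X)$ and $F$ is non-splitting. For all $N\ge1$ and $\eps>0$ there are in-context maps $g_1,\dots,g_N$ with
\begin{equation}\label{eq:upper}
\sup_{\mu\in\cK}\ \frac1N\sum_{j=1}^NW_1(F_{g_j}(\mu),F(\mu))\le\frac{dD}{N}+\eps .
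\end{equation}
Conversely, if $d\ge2$, $\cK=\cF(d-1,C_d)$, $\Y=[0,1]$ and $F\equiv\frac12(\delta_0+\delta_1)$, any $N$ in-context maps satisfy
\begin{equation}\label{eq:lower}
\sup_{\mu\in\cK}\ \min_{1\le j\le N}W_1(F_{g_j}(\mu),F(\mu))\ge\frac1{32N}.
\end{equation}
\end{theorem}

Finally we ask for the joint law of input and output. A \emph{family of couplings} is a continuous map $\cK\ni\mu\mapsto\gamma_\mu\in\cP(\X\times\Y)$ such that $\gamma_\mu$ has first marginal $\mu$. It is \emph{approximable} if it is a uniform limit of families $(\mathrm{id}\times g(\cdot,\mu))_\sharp\mu$, with $g$ an in-context map. We say that $\cK$ has \emph{small boundaries} if, for every $\eps>0$, there are finitely many disjoint closed sets of diameter at most $\eps$ whose union has mass at least $1-\eps$ for every $\mu\in\cK$. This is modeled on the small boundary property of topological dynamics \cite{LW}, where $\cK$ is the set of invariant measures.

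\begin{theorem}\label{thm:convex}
For a compact convex $\cK\subset\cP(\X)$ the following are equivalent.
\begin{enumerate}
\item Every family of couplings over $\cK$ is approximable.
\item The family $\gamma_\mu=\mu\otimes\mathrm{Unif}[-\frac12,\frac12]$ is approximable.
\item $\cK$ is atomless and has small boundaries.
\end{enumerate}
\end{theorem}

The last condition involves no function of $\mu$. On a convex set, access to the context is thus of no help in finding cuts which carry little mass.

\begin{remark}[What is left open]
The push-forwards of a given empirical measure form a closed set. Theorem~\ref{thm:experts} therefore characterizes the non-splitting maps among the continuous maps on $\cP(\X)$: they are those which can be approximated to any accuracy by the best of finitely many transformers. We do not know whether a single transformer always suffices for them on the whole of $\cP(\X)$.
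\end{remark}

\subsection{Organization of the article}

Section~\ref{sec:prelim} collects notation and a few tools. In Section~\ref{sec:atoms} we prove that a continuous non-splitting map moves atoms in a continuous and permutation equivariant way. This is used both in Section~\ref{sec:collapse}, which contains the obstructions, and in Section~\ref{sec:approx}, which contains the constructions. Couplings are studied in Section~\ref{sec:couplings}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}

Spaces of measures carry the narrow topology, and $\lambda$ is the Lebesgue measure on $\X$. As $\Y$ is compact, replacing $W_1$ by $W_p$ with $p<\infty$ does not change which maps are approximable. By Tietze's theorem and projection onto $\Y$, an in-context map extends to $\X\times\cP(\X)$. Then $F_g$ is continuous and non-splitting on $\cP(\X)$.

\begin{lemma}\label{lm:balls}
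Let $\cK$ be a compact set of probability measures on a compact metric space, all of whose atoms have mass $<\eta$. There is $\delta>0$ such that every closed ball of radius $\delta$ has mass $<\eta$ for every $\mu\in\cK$.
\end{lemma}

\begin{proof}
Otherwise $\mu_n(\bar B(z_n,1/n))\ge\eta$ along a subsequence with $\mu_n\to\mu\in\cK$ and $z_n\to z$. Then $\mu(\bar B(z,r))\ge\eta$ for all $r>0$, so $\mu(\{z\})\ge\eta$.
\end{proof}

The next statement is the Kakutani--Fan--Glicksberg theorem \cite{Gli}, applied to the correspondence $\mu\mapsto\operatorname{argmax}J(\mu,\cdot)$.

\begin{lemma}\label{lm:fixed}
Let $Q$ be a nonempty compact convex subset of a Hausdorff locally convex space, and let $J:Q\times Q\to\R$ be continuous and affine in its second variable. There is $\mu\in Q$ with $J(\mu,\nu)\le J(\mu,\mu)$ for all $\nu\in Q$.
\end{lemma}

We use the Borsuk--Ulam theorem in the following form \cite[Theorem 2.1]{Kla}.

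\begin{theorem}\label{thm:BU}
Let a finite group act smoothly and freely on a closed connected manifold $\Omega$ of dimension $q$, and by linear isometries on $\R^q$. Assume that some smooth equivariant map $\Omega\to\R^q$ has $0$ as a regular value and vanishes exactly on one orbit. Then every continuous equivariant map $\Omega\to\R^q$ has a zero.
\end{theorem}

\subsection{Level sets and grids}

The following is an approximate version of \cite[Theorem 3.6]{FNC}. The proof follows the same idea and is included for completeness.

\begin{lemma}\label{lm:level}
For every $\eps>0$ there is $\eta=\eta(\eps,\Y)>0$ with the following property. Let $\Z,T$ be compact metric spaces, and let $t\mapsto\mu_t\in\cP(\Z)$ and $t\mapsto\nu_t\in\cP(\Y)$ be continuous on $T$. Assume that some continuous $u:\Z\times T\to\R$ satisfies $\mu_t(u(\cdot,t)=c)<\eta$ for all $t,c$. Then there is a continuous $g:\Z\times T\to\Y$ with $W_1(g(\cdot,t)_\sharp\mu_t,\nu_t)\le\eps$ for all $t$.
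\end{lemma}

\begin{proof}
A partition of unity on $\Y$ gives points $y_1,\dots,y_m$, depending only on $\eps$ and $\Y$, and continuous weights $w_i(t)$ with $W_1(\nu_t,\sum_iw_i(t)\delta_{y_i})\le\eps/2$. Choose $\eta$ with $2m\eta D\le\eps/2$.

Let $\sigma_t=u(\cdot,t)_\sharp\mu_t$. By Lemma~\ref{lm:balls} there is $\rho>0$ with $\sigma_t([c,c+\rho])<\eta$ for all $t,c$. The function $H_t(c)=\frac1\rho\int_c^{c+\rho}\sigma_t((-\infty,c'])\dd c'$ is jointly continuous and non-decreasing in $c$, and $0\le H_t(c)-\sigma_t((-\infty,c])\le\eta$. Thus $R(z,t)=H_t(u(z,t))$ satisfies
\[
\beta-\eta\le\mu_t(R(\cdot,t)\le\beta)\le\beta\qquad\text{for all }\beta\in[0,1].
\]
With $s_i=w_1+\dots+w_i$, $s_0=0$ and $\chi(s)=\min(1,s_+/\eta)$, set
\[
g=y_1+\sum_{i=1}^{m-1}\chi(R-s_i)\,(y_{i+1}-y_i).
\]
This is a convex combination of the $y_i$. It equals $y_i$ on $\{s_{i-1}+\eta<R\le s_i\}$, a set of mass at least $w_i-2\eta$. Hence $g(\cdot,t)_\sharp\mu_t$ is within $2m\eta D$ of $\sum_iw_i\delta_{y_i}$.
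\end{proof}

A \emph{$\delta$-grid} consists of a finite continuous partition of unity $(\psi_i)_{i\in I}$ on $\X$, points $z_i\in\X$ such that $\psi_i=0$ outside $B(z_i,\delta)$, and a closed set $S$, the \emph{wall}, outside which the $\psi_i$ take only the values $0$ and $1$.

\begin{lemma}\label{lm:grids}
For all $\delta>0$ and $N\ge1$ there are $N$ $\delta$-grids whose walls satisfy $\sum_{j=1}^N\mu(S_j)\le d$ for every $\mu\in\cP(\X)$.
\end{lemma}

\begin{proof}
Take $m$ large. Let $A_j\subset(0,1)$ be a union of closed intervals centered at the points $\frac1m(l+\frac j{N+1})$, $0\le l<m$, so short that all these intervals are disjoint. On $[0,1]$ take the piecewise affine partition of unity with one function for each component of $[0,1]\setminus A_j$, equal to $1$ on it. Its tensor products form a $\delta$-grid, whose wall $S_j$ is the set of points with a coordinate in $A_j$. A point lies in at most $d$ of these walls.
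\end{proof}

\section{The action of a non-splitting map on atoms}\label{sec:atoms}

Let $\Delta_m$ be the set of weights $a\in(0,1]^m$ with sum $1$, and write $\mu_{a,x}=\sum_ia_i\delta_{x_i}$. As in \cite{LS}, $a$ is \emph{generic} if its $2^m$ subset sums are distinct. Generic weights form an open dense set, and for such weights $y\mapsto\mu_{a,y}$ is injective \cite[Propositions 4.2 and 4.4]{LS}. Moreover, if $F$ is continuous and non-splitting, $F(\mu)$ is a push-forward of $\mu$ for every $\mu$ \cite[Proposition 5.5]{LS}.

For generic weights, $F$ therefore assigns a well-defined destination to each atom. We will need equal weights, and the destinations could a priori jump when two subset sums cross. We show that connectedness rules this out.

\begin{theorem}\label{thm:atoms}
Let $\Z$ be a compact connected metric space, $\Z'$ a Polish space, and $F:\cP(\Z)\to\cP(\Z')$ continuous and non-splitting. For each $m$ there is a unique continuous map $\Phi:\Delta_m\times\Z^m\to(\Z')^m$ such that
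\[
F(\mu_{a,x})=\mu_{a,\Phi(a,x)} .
\]
It commutes with simultaneous permutations of the indices, and $\Phi_i(a,x)=\Phi_j(a,x)$ if $x_i=x_j$.
\end{theorem}

\begin{proof}
Let $M(a,x)=\{y:\mu_{a,y}=F(\mu_{a,x})\}$, a finite set. We will use the following observation.
\begin{itemize}
\item[$(*)$] If $\mu_n\to\mu_{a,x}$ and $F(\mu_n)\ge\sum_{i=1}^mc^n_i\delta_{y^n_i}$ with $c^n\to a$, then $(y^n)_n$ is relatively compact and its limit points belong to $M(a,x)$.
\end{itemize}
Compactness follows from the tightness of $(F(\mu_n))_n$, since $a_i>0$. A limit point satisfies $F(\mu_{a,x})\ge\mu_{a,y}$, and both sides have mass one.

\uline{Generic weights.} If $a$ is generic, $M(a,x)$ has a single element $\Phi(a,x)$. It equals $(f(x_i))_i$ for any $f$ pushing $\mu_{a,x}$ to $F(\mu_{a,x})$, so the last two properties hold. By $(*)$, $\Phi$ is continuous on this dense set. It remains to prove that it has a limit at an arbitrary point $(a^0,x^0)\in\Delta_m\times\Z^m$.

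\uline{Localization.} Surround the points of $M(a^0,x^0)$ by disjoint open balls, with union $U$. By $(*)$ there is $\delta>0$ such that the following holds for every $x$ within $\delta$ of $x^0$, distances being taken in the maximum norm:
\begin{itemize}
\item $\Phi(a,x)\in U$ if $a$ is generic and $|a-a^0|<\delta$;
\item if $(c,e)\in\Delta_{m+m^2}$ is generic and $|c-a^0|<\delta$, the first $m$ components of $\Phi((c,e),(x,w))$ form a point of $U$, for \emph{every} $w\in\Z^{m^2}$.
\end{itemize}
The second point uses that $e$ has total mass at most $m\delta$. Let $\Lambda(a,x)$ be the center of the ball containing $\Phi(a,x)$.

\uline{$\Lambda(a,x)$ does not depend on $a$.} Let $a,b$ be generic and within $\delta$ of $a^0$. Choose $c$ with $0<c_i<\min(a_i,b_i)$ and $|c-a^0|<\delta$, and set $e_{ij}=(a_i-c_i)(b_j-c_j)/(1-\sum_lc_l)$. Then
\begin{equation}\label{eq:refine}
a_i=c_i+\sum_je_{ij},\qquad b_j=c_j+\sum_ie_{ij}.
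\end{equation}
Perturb $(c,e)$ to make it generic and redefine $a,b$ by \eqref{eq:refine}. If the perturbation is small, $a$ and $b$ stay generic and $\Lambda(a,x)$, $\Lambda(b,x)$ are unchanged. The first $m$ components of $\Phi((c,e),(x,w))$ depend continuously on $w$, which ranges over a connected space. They thus remain in a single ball. For $w_{ij}=x_i$ the underlying measure is $\mu_{a,x}$, so these components are $\Phi(a,x)$. For $w_{ij}=x_j$ they are $\Phi(b,x)$. Hence $\Lambda(a,x)=\Lambda(b,x)$.

\uline{Conclusion.} Fix a generic $b$ within $\delta$ of $a^0$. For $x$ close enough to $x^0$, continuity of $\Phi(b,\cdot)$ gives $\Lambda(a,x)=\Lambda(b,x)=\Lambda(b,x^0)$. By $(*)$, $\Phi(a,x)\to\Lambda(b,x^0)$ as $(a,x)\to(a^0,x^0)$.
\end{proof}

\begin{example}
Connectedness is needed. On $\Z=\{0,1\}$, let $F$ send $a\delta_0+(1-a)\delta_1$ to $\max(a,1-a)\delta_0+\min(a,1-a)\delta_1$. This map is continuous and non-splitting, but the two atoms exchange their destinations at $a=1/2$.
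\end{example}

\section{Collapse of diffuse measures}\label{sec:collapse}

\subsection{Equivariant maps on finitely many points}

When $n$ is a prime power, equivariant maps on the configuration space of $n$ distinct points are known to take equal values somewhere \cite{KHA,BZ}. To pass to the limit we need a configuration which is also spread out, at the optimal rate. We obtain it from Gromov's partitions into convex pieces \cite{Gro}, see \cite[Section 3]{Kla}. Two points are specific to our setting: the value attached to a piece depends on the whole partition, and the conclusion is a non-concentration estimate for the centers of the pieces.

\begin{proposition}\label{prop:tokens}
Let $1\le k<d$, $n=2^j$ with $j\geq1$, $M=\binom d{k+1}$ and $\delta_n=\sqrt{Md}\;2^{-\lfloor j/M\rfloor/d}$. Let $\Psi:\X^n\to(\R^k)^n$ be continuous and permutation equivariant. There is $x\in\X^n$ such that $\Psi_1(x)=\dots=\Psi_n(x)$ and
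\begin{equation}\label{eq:spread}
\frac1n\#\{i:x_i\in B(z,r)\}\le C_d\,r^{d-k}\qquad\text{for all }z\text{ and all }r\ge\delta_n .
\end{equation}
\end{proposition}

\begin{proof}
\uline{A family of partitions.} Let $L=\lfloor j/M\rfloor$. Choose $(k+1)$-dimensional coordinate subspaces $E_0,\dots,E_{j-1}$ of $\R^d$ so that each of the $M$ possible ones appears $L$ times in a row. Consider the tree of binary words $w$ of length $|w|\le j$, and let
\[
\Omega=\{v=(v_w)_{|w|<j}:\ v_w\in E_{|w|},\ |v_w|=1\}\simeq(S^k)^{n-1}.
\]
Given $v\in\Omega$, set $P_\emptyset=\X$. Cut $P_w$ into two parts of equal volume by a hyperplane orthogonal to $v_w$. Call $P_{w1}$ the part towards which $v_w$ points and $P_{w0}$ the other one. The $n$ leaves give convex bodies of volume $1/n$ with disjoint interiors, which depend continuously on $v$.

For a leaf $w$, let $x_w(v)$ be the center of the John ellipsoid of $P_w$. This is the unique ellipsoid of maximal volume in $P_w$. It depends continuously on $P_w$, and its dilation by the factor $d$ contains $P_w$. We index the $n$ points by the leaves.

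\uline{Equal values.} Let $\Sigma$ be the automorphism group of the rooted tree, which has order $2^{n-1}$. Put $\epsilon(\sigma,w)=1$ if $\sigma(w0)=(\sigma w)0$, and $\epsilon(\sigma,w)=-1$ otherwise. The rule $(\sigma v)_{\sigma w}=\epsilon(\sigma,w)v_w$ defines an action on $\Omega$, and the same rule defines an action on $(\R^k)^{n-1}$ by isometries. The first is free: if $\sigma\ne\mathrm{id}$, a shortest $w$ with $\epsilon(\sigma,w)=-1$ is fixed by $\sigma$, so $(\sigma v)_w=-v_w$.

We have $P_{\sigma w}(\sigma v)=P_w(v)$. As $\Psi$ is permutation equivariant, the map $h=(h_w)_{|w|<j}$ given by
\[
h_w(v)=\sum_{\ell\text{ leaf below }w1}\Psi_\ell(x(v))-\sum_{\ell\text{ leaf below }w0}\Psi_\ell(x(v))
\]
is $\Sigma$-equivariant. So is the map which keeps the first $k$ of the $k+1$ coordinates of each $v_w$. The latter has $2^{n-1}$ zeros, all regular, and they form one orbit. By Theorem~\ref{thm:BU}, $h(v)=0$ for some $v$. By induction from the leaves to the root, all the $\Psi_\ell(x(v))$ are equal.

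\uline{The pieces are thin.} Fix a leaf $w$ and let $a_1\ge\dots\ge a_d$ be the semi-axes of its John ellipsoid. We claim that $a_{k+1}\le\delta_n$. The ellipsoid contains a $(k+1)$-dimensional disc of radius $a_{k+1}$ centered at $x_w$. By the Cauchy--Binet formula there is a coordinate subspace $E$ such that the projection $\pi_E$, restricted to the plane of this disc, has Jacobian at least $M^{-1/2}$. Its singular values are at most $1$, so each is at least $M^{-1/2}$. Thus $\pi_E(P_w)$ contains the ball of $E$ with center $\pi_Ex_w$ and radius $\rho=a_{k+1}/\sqrt M$.

Let $P'\supset P''$ be the ancestors of $P_w$ before and after the $L$ consecutive cuts with normals in $E$. Then $P''=P'\cap\pi_E^{-1}(H)$ for a set $H\subset E$ containing that ball. Since $P'$ is convex with diameter at most $\sqrt d$,
\[
x_w+\frac{\rho}{\sqrt d}\,(P'-x_w)\subset P''.
\]
Comparing volumes gives $(\rho/\sqrt d)^d\le2^{-L}$, which is the claim.

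\uline{The centers are spread out.} We may assume $\delta_n\le r\le1$. Let $R_w$ be the box centered at $x_w$, aligned with the ellipsoid, with half-sides $\min(a_i,r)/\sqrt d$. It lies in $P_w\cap\bar B(x_w,r)$, while $P_w$ lies in a box with half-sides $da_i$. We have $a_i\le\sqrt d$ for all $i$ and $a_i\le r$ for $i>k$, so
\[
n\lambda(R_w)=\frac{\lambda(R_w)}{\lambda(P_w)}\ge\prod_{i=1}^d\frac{\min(a_i,r)}{d^{3/2}a_i}\ge d^{-3d/2}\Big(\frac r{\sqrt d}\Big)^k\ge d^{-2d}r^k .
\]
The boxes with $x_w\in B(z,r)$ have disjoint interiors and lie in $B(z,2r)$, whose volume is at most $(4r)^d$. This gives \eqref{eq:spread}.
\end{proof}

\subsection{Non-splitting transformations}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:collapse}}]
Let $\Phi$ be given by Theorem~\ref{thm:atoms}. For $n=2^j$, the map $\Psi=\Phi((\frac1n,\dots,\frac1n),\cdot)$ is continuous and permutation equivariant. Proposition~\ref{prop:tokens} provides an empirical measure $\mu_n$ such that $F(\mu_n)$ is a Dirac mass and $\mu_n(B(z,r))\le C_dr^{d-k}$ for $r\ge\delta_n$. Along a subsequence $\mu_n\to\mu$. Since $\delta_n\to0$ and the mass of an open set is lower semicontinuous, $\mu\in\cF(d-k,C_d)$. Dirac masses form a closed set, so $F(\mu)$ is one of them.
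\end{proof}

\begin{example}\label{ex:sharp}
The exponent cannot be improved. If $F$ is the push-forward by the projection on the first $k$ coordinates, $F(\mu)$ is a Dirac mass only if $\mu$ lives on a $(d-k)$-dimensional slice of $\X$. Such a slice is covered by $O(r^{k-d})$ balls of radius $r$, so it is negligible for every $\mu\in\cF(s,C)$ with $s>d-k$.
\end{example}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:threshold}}]
If $s>d-1$, the level sets of $u(x)=x_1$ are negligible by Example~\ref{ex:sharp}, and Lemma~\ref{lm:level} gives universality. (This direction also follows from \cite{FNC}.) If $s\le d-1$, then $\cF(d-1,C_d)\subset\cF(s,C)$. By Theorem~\ref{thm:collapse}, $G(\mu)=\delta_c$ for some $\mu$ in this set, and $W_1(\delta_c,\frac12(\delta_0+\delta_1))=\frac12$. This proves \eqref{eq:half}, which applies to every $G=F_g$.
\end{proof}

\begin{example}
Let $F(\mu)=\mu*\mathcal N(0,\sigma^2I_d)$ be the heat flow, with $d\ge2$. Apply Theorem~\ref{thm:collapse} to the first component of a continuous $g:\X\times\cP(\X)\to\R^d$. We obtain $\mu\in\cF(d-1,C_d)$ such that $F_g(\mu)$ lives on a hyperplane, and then $W_1(F_g(\mu),F(\mu))\ge\sigma\sqrt{2/\pi}$. The identity has error at most $\sigma\sqrt d$, so on this class no transformer beats it by more than a dimensional factor.
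\end{example}

\subsection{Obstructions from fixed points}

For scalar outputs there is a more flexible argument: we look for a measure $\mu$ which sits on a level set of $g(\cdot,\mu)$, and this is a fixed point problem. In this subsection $d\ge2$ and $\cF=\cF(d-1,C_d)$. Note that $\cF$ contains all densities bounded by $2$. We start with an elementary isoperimetric fact.

\begin{lemma}\label{lm:separator}
Let $\phi:\X\to\R$ be continuous, with $\lambda(\phi\le c)\ge\frac14$ and $\lambda(\phi\ge c)\ge\frac14$. Then some $\nu\in\cF$ is concentrated on $Z=\{\phi=c\}$.
\end{lemma}

\begin{proof}
Join two independent uniform points $x,x'\in\X$ by changing one coordinate at a time. With probability at least $1/16$ we have $\phi(x)\le c\le\phi(x')$, and then the path meets $Z$. If $\pi_i$ deletes the $i$-th coordinate, it maps the $i$-th segment to a uniform point of $[0,1]^{d-1}$. Hence $\pi_i(Z)$ has measure at least $1/(16d)$ for some $i$. Lift the uniform probability on $\pi_i(Z)$ to $Z$, taking the lowest point in each fiber. The resulting measure satisfies $\nu(B(z,r))\le16d(2r)^{d-1}\le C_dr^{d-1}$.
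\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:experts}, lower bound}]
For $\boldsymbol\nu\in\cF^N$ let $\mu(\boldsymbol\nu)=\frac34\lambda+\frac1{4N}\sum_j\nu_j\in\cF$. With $h(y)=\min(y,1-y)$, apply Lemma~\ref{lm:fixed} to
\[
J(\boldsymbol\nu,\boldsymbol\nu')=\sum_{j=1}^N\int h\big(g_j(x,\mu(\boldsymbol\nu))\big)\dd\nu_j'(x).
\]
We get $\mu=\mu(\boldsymbol\nu)$ such that, writing $\phi_j=g_j(\cdot,\mu)$, each $\nu_j$ maximizes $\int h(\phi_j)\dd\nu$ over $\nu\in\cF$. Fix $j$.

If Lemma~\ref{lm:separator} applies to $\phi_j$ with $c=1/2$, the maximum is $1/2$. As $h$ is $1$-Lipschitz and vanishes at $0$ and $1$, the error of $g_j$ at $\mu$ is at least $\int h(\phi_j)\dd\mu\ge1/(8N)$.

Otherwise, say $\lambda(\phi_j>1/2)>3/4$, the other case being symmetric. Then $\mu(\phi_j>1/2)>9/16$. Any coupling with $\frac12(\delta_0+\delta_1)$ moves a mass at least $1/16$ from $(1/2,1]$ to $0$, so the error is at least $1/32$. In both cases \eqref{eq:lower} holds.
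\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:dimension}, last assertion}]
Let $T$ be strongly infinite-dimensional, with pairs $(A_i,B_i)$.

\uline{A coincidence property.} Choose continuous $e_i:T\to[0,1]$ equal to $0$ on $A_i$ and $1$ on $B_i$, and let $e=(e_i)_i$. If $h:T\to(0,1)^{\mathbb N}$ is continuous, the set $\{e_i=h_i\}$ separates $A_i$ from $B_i$, so $e(t)=h(t)$ for some $t$. By approximation and compactness the same holds for $h:T\to[0,1]^{\mathbb N}$. The set $\cF$ is compact, convex and infinite-dimensional, and it embeds affinely in $\ell^2$. By Keller's theorem \cite{Kel} it is homeomorphic to $[0,1]^{\mathbb N}$. We may therefore view $e$ as a map $T\to\cF$ which agrees at some point with any given continuous map $T\to\cF$. We may also fix an embedding $\iota:T\to\cF$.

\uline{The set of measures.} Let $H_0,H_1$ be homotheties of $\X$ onto two disjoint subcubes, and
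\[
\mu_t=\tfrac34(H_0)_\sharp e(t)+\tfrac14(H_1)_\sharp\iota(t).
\]
The set $\cK=\{\mu_t:t\in T\}$ is atomless and homeomorphic to $T$.

\uline{It is not universal.} Let $g:\X\times\cK\to[0,1]$ be continuous, $\phi_t=g(H_0(\cdot),\mu_t)$, and let $c(t)$ be the median of $\phi_t$ under $\lambda$. The median is unique because the law of $\phi_t$ has an interval as its support, and it is therefore continuous in $t$. Put $J(t,\nu)=\int|\phi_t-c(t)|\dd\nu$. By Lemma~\ref{lm:separator}, $J(t,\cdot)$ vanishes somewhere on $\cF$ for each $t$. Averaging finitely many such measures with a partition of unity on $T$, we find for any $\eps>0$ a continuous $h:T\to\cF$ with $J(t,h(t))<\eps$ for all $t$. At a coincidence point, $J(t,e(t))<\eps$. By compactness $J(t,e(t))=0$ for some $t$, and $F_g(\mu_t)$ has an atom of mass at least $3/4$. Measures with such an atom form a closed set, so the constant map equal to $\mathrm{Unif}[0,1]$ is not approximable.
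\end{proof}

\section{Approximation of continuous transformations}\label{sec:approx}

\subsection{Discretization}

Let $(\psi_i)_{i\in I}$ be a finite continuous partition of unity on $\X$ and $a_i(\mu)=\int\psi_i\dd\mu$. Given continuous $y_i:\cK\to\Y$, consider the in-context map $g(x,\mu)=\sum_i\psi_i(x)y_i(\mu)$. Coupling $g(x,\mu)$ with $y_i(\mu)$ with weight $\psi_i(x)\dd\mu(x)$, we get
\begin{equation}\label{eq:interp}
W_1\big(F_g(\mu),\mu_{a(\mu),y(\mu)}\big)\le D\,\mu\big(\{x:\text{ the }y_i(\mu)\text{ with }\psi_i(x)>0\text{ are not all equal}\}\big).
\end{equation}

\begin{lemma}\label{lm:discrete}
Let $F:\cP(\X)\to\cP(\Y)$ be continuous and non-splitting, and $\eps>0$. There is $\delta>0$ with the following property. Let $(\psi_i)$ be as above, and let $z_i:\cK\to\X$ be continuous with $|x-z_i(\mu)|\le\delta$ whenever $\psi_i(x)>0$. Let $S_\mu$ be the set of $x$ for which the $z_i(\mu)$ with $\psi_i(x)>0$ are not all equal. Then some in-context map satisfies
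\[
W_1(F_g(\mu),F(\mu))\le D\mu(S_\mu)+\eps\qquad\text{for all }\mu\in\cK .
\]
\end{lemma}

\begin{proof}
The weights $a_i'=(1-\delta)a_i(\mu)+\delta/|I|$ are positive, so $y(\mu)=\Phi(a',z(\mu))$ is continuous by Theorem~\ref{thm:atoms}. Equal points $z_i$ have equal images $y_i$, so the right-hand side of \eqref{eq:interp} is at most $D\mu(S_\mu)$. Next, $\mu_{a,y}$ is within $D\delta$ of $\mu_{a',y}=F(\mu_{a',z})$, and $W_1(\mu_{a',z},\mu)\le(1+\sqrt d)\delta$. We conclude by the uniform continuity of $F$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:experts}, upper bound}]
Take the $N$ grids of Lemma~\ref{lm:grids}, with $\delta$ small. To obtain \eqref{eq:upper} it suffices to find, for each $j$, a map $g_j$ whose error at $\mu$ is at most $D\mu(S_j)+\eps$. If $F$ is non-splitting, this is Lemma~\ref{lm:discrete} with constant points $z_i$.

If $\cK$ is atomless, Lemma~\ref{lm:balls} allows us to choose $\delta$ so that $a_i(\mu)<\eta(\eps,\Y)$ for all $i$ and $\mu$. Apply Lemma~\ref{lm:level} to the measures $a(\mu)$ on the finite set $I$, with any injective $u:I\to\R$. It gives continuous $y_i(\mu)$ with $W_1(\mu_{a(\mu),y(\mu)},F(\mu))\le\eps$, and we use \eqref{eq:interp}.
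\end{proof}

\subsection{Sets with property C}

Property C is a classical tool for continuous selections, see \cite{Usp}. Here it allows us to pass continuously from one grid to another while the total mass of the walls in use stays small.

\begin{lemma}\label{lm:C}
Let $\cK$ have property C, and let $\eps_n,\delta_n>0$ for $n\ge1$. There are a finite continuous partition of unity $(\theta_V)_{V\in\cV}$ on $\cK$, levels $n(V)\ge1$, and $\delta_{n(V)}$-grids $(\psi_{V,i},z_{V,i})_{i\in I_V}$ with walls $S_V$, with the following property. For each $\mu\in\cK$, the elements of $A(\mu)=\{V:\theta_V(\mu)>0\}$ have distinct levels and satisfy $\mu(S_V)<\eps_{n(V)}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:grids} with $\delta_n$ and $N>d/\eps_n$. The sets $\{\mu:\mu(S_j)<\eps_n\}$ form an open cover $\mathcal U_n$ of $\cK$. Take families $\cV_n$ as in the definition of property C, a finite subcover $\cV$ of their union, and a subordinate partition of unity. To $V$ coming from $\cV_n$ we assign the level $n$ and the grid of an element of $\mathcal U_n$ containing $V$.
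\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:dimension}, points 1 and 2}]
Let $\eta>0$. We use Lemma~\ref{lm:C} with $\eps_n=\eta2^{-n-1}$, so that $S(\mu)=\bigcup_{V\in A(\mu)}S_V$ has $\mu$-mass less than $\eta/2$. For $x\notin S(\mu)$ and $V\in A(\mu)$, let $i_V(x)$ be the index with $\psi_{V,i}(x)=1$.

\uline{Non-splitting maps.} Take all $\delta_n$ equal to the $\delta$ of Lemma~\ref{lm:discrete}. For $\mathbf i\in\prod_VI_V$ set
\[
\psi_{\mathbf i}=\prod_{V\in\cV}\psi_{V,i_V},\qquad z_{\mathbf i}(\mu)=\sum_{V\in\cV}\theta_V(\mu)\,z_{V,i_V}.
\]
If $\psi_{\mathbf i}(x)>0$ then $|x-z_{\mathbf i}(\mu)|\le\delta$. If in addition $x\notin S(\mu)$, then $i_V=i_V(x)$ for all $V\in A(\mu)$, which determines $z_{\mathbf i}(\mu)$. Thus $S_\mu\subset S(\mu)$, and Lemma~\ref{lm:discrete} gives an error at most $D\eta+\eps$. This proves point 2.

\uline{Atomless sets.} If some $\mu\in\cK$ has an atom, the constant map $\mathrm{Unif}[0,1]$ is not approximable. Assume that $\cK$ is atomless. By Lemma~\ref{lm:balls}, choose $\delta_n$ so that balls of radius $\delta_n$ have mass less than $\eps_n$ for all $\mu\in\cK$. Pick real numbers $c_{V,i}$ which are algebraically independent over $\mathbb Q$, and set
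\[
u(x,\mu)=\sum_{V\in\cV}\theta_V(\mu)\sum_{i\in I_V}c_{V,i}\,\psi_{V,i}(x).
\]
By Lemma~\ref{lm:level}, it is enough to show that the level sets of $u(\cdot,\mu)$ have $\mu$-mass less than $\eta$.

Fix $\mu$, and let $V_0$ be the element of $A(\mu)$ with the largest level $n$, so that $|A(\mu)|\le n$. Suppose that $x_0,\dots,x_q\notin S(\mu)$ lie in one level set and have distinct indices $i_{V_0}(x_l)$. For $1\le l\le q$,
\[
c_{V_0,i_{V_0}(x_l)}-c_{V_0,i_{V_0}(x_0)}=-\sum_{V\in A(\mu)\setminus\{V_0\}}\frac{\theta_V(\mu)}{\theta_{V_0}(\mu)}\big(c_{V,i_V(x_l)}-c_{V,i_V(x_0)}\big).
\]
The $q$ numbers on the left are algebraically independent over the field generated by the $c_{V,i}$ with $V\ne V_0$. Those on the right lie in an extension of this field generated by at most $n-1$ ratios. Comparing transcendence degrees gives $q\le n-1$. Outside $S(\mu)$, the level set is therefore covered by $n$ balls of radius $\delta_n$, and its total mass is less than $\eta/2+n\eps_n<\eta$.
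\end{proof}

\begin{remark}
The dichotomy in Theorem~\ref{thm:dimension} has a precedent in the work of Dixmier and Douady \cite{DD}. Separable continuous fields of infinite-dimensional Hilbert spaces are trivial over a finite-dimensional compact base, but not over every infinite-dimensional one.
\end{remark}

\section{Couplings over convex sets of measures}\label{sec:couplings}

On a convex set, the fixed point argument of Section~\ref{sec:collapse} turns a cut which depends on $\mu$ into a single cut which works for all $\mu$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:convex}}]
The implication $1\Rightarrow2$ is trivial.

\uline{$2\Rightarrow3$.} If $\mu$ has an atom, every limit of couplings $(\mathrm{id}\times f)_\sharp\mu$ has an atom, whereas $\gamma_\mu$ has none. So $\cK$ is atomless.

Fix $\eps\in(0,1)$ and cover $\X$ by balls $B(x_i,\eps/4)$, $1\le i\le m$. Let $\rho=\eps/(4m)$ and $h(s)=(1-|s|/\rho)_+$. For each $i$ choose a continuous $\varphi_i$ equal to $-1$ on $B(x_i,\eps/4)$ and to $1$ outside $B(x_i,\eps/2)$. We have $\int h(\varphi_i(x)+y)\dd\gamma_\mu\le\rho$. By assumption there is an in-context map $g$, valued in $[-\frac12,\frac12]$, such that
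\[
J_i(\mu,\nu):=\int h\big(\varphi_i(x)+g(x,\mu)\big)\dd\nu(x)
\]
satisfies $J_i(\mu,\mu)\le2\rho$ for all $\mu\in\cK$. Lemma~\ref{lm:fixed} gives $\mu_i\in\cK$ with $J_i(\mu_i,\nu)\le2\rho$ for all $\nu\in\cK$. Thus the fixed function $\phi_i=\varphi_i+g(\cdot,\mu_i)$ satisfies
\[
\nu(|\phi_i|<\rho/2)\le4\rho\qquad\text{for all }\nu\in\cK .
\]
It is negative on $B(x_i,\eps/4)$ and positive outside $B(x_i,\eps/2)$. The closed sets
\[
A_i=\{\phi_i\le-\rho/2\}\cap\bigcap_{l<i}\{\phi_l\ge\rho/2\}
\]
are disjoint and have diameter at most $\eps$. A point with $|\phi_l|\ge\rho/2$ for all $l$ belongs to $A_i$, where $i$ is the first index with $\phi_i<0$. Hence the complement of $\bigcup_iA_i$ has mass at most $4m\rho=\eps$.

\uline{$3\Rightarrow1$.} For any $\eta>0$ there is a continuous $u:\X\to\R$ whose level sets have mass less than $\eta$ for all $\mu\in\cK$. Indeed, take small enough closed sets as in the definition of small boundaries, let $u$ equal distinct constants on them, and use Lemma~\ref{lm:balls}.

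Now let $(\gamma_\mu)$ be a family of couplings and $\eps>0$. Let $A_1,\dots,A_m$ be the closed sets associated with $\eps$. Choose continuous $\chi_l:\X\to[0,1]$, equal to $1$ on $A_l$, with disjoint supports of diameter at most $2\eps$. Put $\alpha_l(\mu)=\int\chi_l\dd\mu$ and $\cK_l=\{\mu\in\cK:\alpha_l(\mu)\ge\eps/m\}$. On the compact set $\cK_l$, the probability measures
\[
\mu^l=\frac{\chi_l\,\mu}{\alpha_l(\mu)},\qquad \nu^l=\text{the second marginal of }\frac{\chi_l(x)\,\gamma_\mu}{\alpha_l(\mu)}
\]
depend continuously on $\mu$, and $\mu^l\le(m/\eps)\mu$. By the first paragraph and Lemma~\ref{lm:level}, there is $g_l$ with $W_1(g_l(\cdot,\mu)_\sharp\mu^l,\nu^l)\le\eps$ on $\cK_l$. Extend $g_l$ to $\X\times\cK$, fix $y_0\in\Y$, and set $g=\sum_l\chi_lg_l+(1-\sum_l\chi_l)y_0$.

Let $R$ be the diameter of $\X\times\Y$, and let $\zeta$ be $1$-Lipschitz with $|\zeta|\le R$. As $g=g_l$ on $A_l$,
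\[
\Big|\int\zeta(x,g)\dd\mu-\int\zeta\dd\gamma_\mu\Big|\le3R\eps+\sum_l\Big|\int\chi_l\,\zeta(x,g_l)\dd\mu-\int\chi_l\,\zeta\dd\gamma_\mu\Big| .
\]
If $\mu\in\cK_l$, freezing the first argument of $\zeta$ at a point of the support of $\chi_l$ bounds the $l$-th term by $5\eps\alpha_l(\mu)$. The other terms add up to at most $2R\eps$. By Kantorovich duality, the error is at most $5(R+1)\eps$ for every $\mu\in\cK$.
\end{proof}

\begin{example}
Approximating couplings is strictly harder than approximating their second marginals. Let $\cK$ be the convex set of measures on $[0,1]^2$ whose first marginal is uniform. It is universal, by Lemma~\ref{lm:level} with $u(x)=x_1$. However, finitely many disjoint closed sets of diameter less than $1$ cannot cover a vertical segment of length $1$. Their complement thus meets every such segment and carries an element of $\cK$. So $\cK$ does not have small boundaries.
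\end{example}

\end{document}
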